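\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bits}{\{0,1\}}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\calU}{\mathcal U}

\title{Conflict-Free Cuts: A Short Proof of Tractability at Degree Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the conflict-free cut problem, some pairs of edges of a graph $G$ are in
conflict, and the goal is to disconnect $G$ without deleting both edges of any
such pair. Kalyanasundaram and Kumar proved that the problem is polynomial-time
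solvable when the conflicts form a matching and $|E(G)|\le2|V(G)|$, which covers
all graphs of maximum degree four. Their proof reduces the problem to finding two
disjoint directed cycles and then invokes McCuaig's structure theory of
intercyclic digraphs.
\begin{itemize}
\item We give a short self-contained proof of their theorem. Its only outside
ingredients are the theorems of Menger, Ramsey, and Erd\H os and Szekeres.
\item The main step is a new proof, about two pages long, of the theorem of Reed,
Robertson, Seymour, and Thomas that a digraph without $k$ disjoint cycles has a
feedback vertex set of bounded size. No fence or grid is constructed.
\item The same argument recovers the XP algorithm in the conflict surplus and the
fixed-parameter algorithm in the degree-four surplus.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:introduction}

This paper concerns the tractable side of the following problem.

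\begin{definition}[Conflict-Free Cut]
An instance consists of a simple connected graph $G$, the \emph{host}, and a
\emph{conflict graph} $\widehat G$ with vertex set $E(G)$. A \emph{CF-cut} is an
independent set $F$ of $\widehat G$ for which $G-F$ is disconnected. The task is
to decide whether a CF-cut exists.
\end{definition}

The edges of $\widehat G$ are the \emph{conflicts}, and we speak of
\emph{matching conflicts} when $\Delta(\widehat G)\le1$. Put $n=|V(G)|$,
$m=|E(G)|$, and $q=|E(\widehat G)|$.

The problem is due to Rauch, Rautenbach, and Souza~\cite{RRS}, who proved it
NP-complete for matching conflicts on hosts of maximum degree five.
Kalyanasundaram and Kumar settled planar $4$-regular hosts in~\cite{KKplanar}.
In~\cite{KK} they gave a polynomial-time algorithm for matching conflicts on all
hosts with $m\le2n$, and so located the boundary between degrees four and five.

Their argument begins with a short reduction to the question of whether a digraph
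has two disjoint cycles. The difficulty lies in that question, which they answer
by citing McCuaig's 43-page characterization of the digraphs without two such
cycles~\cite{McCuaig}. The other routes known to us pass through the
20-page proof of Younger's conjecture by Reed, Robertson, Seymour, and
Thomas~\cite{RRST}, or through the longer theory of directed
grids~\cite{KawKre,HKMM1,HKMM2,Campos}.

\subsection{Our contributions and discussion}

We prove the theorem of~\cite{KK} without using any of these results
(Theorem~\ref{thm:density}). After the reduction, one short recurrence solves the
problem whenever the digraph has a small feedback vertex set
(Lemma~\ref{lem:demands}). It remains to show that otherwise the digraph has two
disjoint cycles. Our proof of this works just as well for $k$ cycles, and so it
gives a new proof of Younger's conjecture (Theorem~\ref{thm:packing}).

The idea is to read a topological order of $D-T$ as time, where $T$ is a minimum
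feedback vertex set of the digraph $D$. One Ramsey argument
(Lemma~\ref{lem:closing}) says that a closed chain of well-linked sets yields
either many disjoint cycles or two families of paths that cross completely. We
apply it three times. The first crossing produces a set $X$, all of whose
vertices have the same time, that is well linked from one part of $T$ and to
another. The second crossing lets us take these two parts to be equal. A third
crossing cannot occur, because paths into $X$ run before that time and paths out
of $X$ run after it.

The two surplus algorithms of~\cite{KK} follow with little further work
(Theorem~\ref{thm:surplus}). Table~\ref{tab:main} lists the outside results that
are no longer needed. The price of the short proof is quantitative. Our bounds
are Ramsey numbers, so the exponent of the polynomial in
Theorem~\ref{thm:density} is a very large constant. McCuaig's work gives a
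feedback vertex set of size three, as well as a structural description, and we
recover neither.

\begin{table}[tb]
\caption{Results of~\cite{KK} reproved here, and the outside results on which
their original proofs depend.}
\label{tab:main}
\centering
\begin{tabular}{>{\raggedright\arraybackslash}p{.33\linewidth}
>{\raggedright\arraybackslash}p{.25\linewidth}
>{\raggedright\arraybackslash}p{.32\linewidth}}
\toprule
Restriction & Complexity & No longer needed\\
\midrule
Matching conflicts, $m\le2n$ & Polynomial (Theorem~\ref{thm:density})
& Intercyclic digraphs~\cite{McCuaig}\\
Arbitrary conflicts, parameter $\eta$ & XP (Theorem~\ref{thm:surplus}(i))
& Subdivision testing~\cite{RRST}\\
Matching conflicts, parameter $s_4(G)$ & FPT (Theorem~\ref{thm:surplus}(ii))
& Cycle packing and covering~\cite{RRST,GG,Chen}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related results}

The passage from conflicts to a digraph, and the use of $\eta+2$ disjoint cycles
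in Section~\ref{sec:surplus}, are taken from~\cite{KK}; the count of
single-vertex cuts goes back to~\cite{RRS}. Lemma~\ref{lem:demands} is a version
of the pebbling argument of Fortune, Hopcroft, and Wyllie~\cite{FHW}. Combining
pebbling with a bounded feedback vertex set is the algorithmic strategy
of~\cite{RRST}.

The closest earlier proof of Theorem~\ref{thm:packing} is that of Reed et
al.~\cite{RRST}, and we keep its opening. Both the linkedness of a minimum
feedback vertex set (Lemma~\ref{lem:minimum}) and the Ramsey argument for
monotone linkages (the first half of Lemma~\ref{lem:closing}) are theirs. They go
on to construct a grid-like \emph{fence} and to route cycles through it.
Proposition~\ref{prop:linked} replaces all of that part.

Well-linked sets and webs are standard tools for the directed grid
theorem~\cite{KawKre,HKMM1,HKMM2}. Those proofs also distinguish whether a
returning linkage avoids a structure or meets it heavily, as our Step~3 does.
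Masa\v r\'ik et al.~\cite{Masarik} form closed walks from opposite linkages in
order to pack cycles with bounded congestion. Campos et al.~\cite{Campos} order
the meetings of two linkages by a ``clock'' in their recently announced
polynomial bound for Theorem~\ref{thm:packing}. What appears to be new here is
that cutting $D-T$ at a single time, together with repeated use of
Lemma~\ref{lem:closing}, removes the need for any grid-like structure.

\section{Preliminaries}\label{sec:preliminaries}

\subparagraph*{Conflicts and colorings.}
A coloring $f:V(G)\to\bits$ is \emph{feasible} if every conflict contains an edge
whose ends have the same color. The bichromatic edges of a nonconstant feasible
coloring form a CF-cut. Conversely, a CF-cut $F$ gives such a coloring if we
assign color one to exactly one component of $G-F$.

\subparagraph*{Digraphs.}
Digraphs are finite and loopless, and may have opposite arcs. Paths, walks, and
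cycles are directed, and \emph{disjoint} means vertex-disjoint. A \emph{feedback
vertex set} (FVS) is a set of vertices meeting every cycle. In running times for
digraphs, $n$ is the number of vertices. An \emph{$s$-set} is a set of size $s$.

\subparagraph*{Classical theorems.}
We use only the following facts.
\begin{itemize}
\item \emph{Menger's theorem}~\cite{BJG}. For vertex sets $A,B$ of a digraph and
an integer $s$, there are $s$ disjoint paths from $A$ to $B$, or a set of fewer
than $s$ vertices meets all paths from $A$ to $B$. The paths or the set can be
found in polynomial time.
\item \emph{Ramsey's theorem}~\cite{GRS}. For all $\gamma,\ell$ there is $h$ such
that every $\gamma$-coloring of the edges of $K_h$ has a monochromatic $K_\ell$.
In its \emph{product form}, for all $\gamma,s,\ell$ there is $N$ with the
following property. If $A,X$ are $N$-sets and the pairs $(A',X')$ of $s$-sets
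$A'\subseteq A$, $X'\subseteq X$ are $\gamma$-colored, then there are $\ell$-sets
$A_1\subseteq A$, $X_1\subseteq X$ within which all these pairs have the same
color. Both $h$ and $N$ are computable.
\item \emph{The Erd\H os--Szekeres theorem}~\cite{ES}. Every sequence of $r^2$
distinct numbers has a monotone subsequence of length $r$.
\end{itemize}

\section{The boundary degree four}\label{sec:degree-four}

\begin{theorem}[Kalyanasundaram--Kumar~\cite{KK}]\label{thm:density}
For matching conflicts and $m\le2n$, one can find a CF-cut, or determine that
there is none, in deterministic polynomial time. In particular, this holds for
all hosts of maximum degree four.
\end{theorem}

We need the case $k=2$ of the next theorem, which is proved in full in
Section~\ref{sec:packing}.

\begin{theorem}[Reed--Robertson--Seymour--Thomas~\cite{RRST}]\label{thm:packing}
There is a computable function $t$ such that, for every $k\ge1$, every digraph
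has $k$ disjoint cycles or an FVS of size at most $t(k)$.
\end{theorem}

Call a $\bits$-coloring of a digraph \emph{supported} if every vertex has an
in-neighbor of its own color.

\begin{observation}\label{obs:supported}
Let $D$ be a digraph in which every vertex has an in-neighbor.
\begin{enumerate}[(i)]
\item A supported coloring of a subdigraph extends to a supported coloring of
$D$.
\item Each nonempty color class of a supported coloring contains a cycle, and
therefore meets every FVS.
\end{enumerate}
Hence $D$ has a nonconstant supported coloring if and only if it has two disjoint
cycles.
\end{observation}
\begin{proof}
For (i), let an uncolored vertex copy the color of a colored in-neighbor for as
long as this is possible. The vertices left over have only uncolored
in-neighbors, so they can all receive color zero. For (ii), walk backwards inside
the class until a vertex repeats.
\end{proof}

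\begin{lemma}\label{lem:demands}
Let $D$ be a digraph in which every vertex has an in-neighbor, let $T$ be an FVS,
and let $g:T\to\bits$. In time $n^{O(|T|)}$ one can extend $g$ to a supported
coloring of $D$, or determine that this is impossible.
\end{lemma}
\begin{proof}
Let $v_1,v_2,\ldots$ be a topological order of $D-T$. An extension of $g$ to
$V(D)$ is \emph{admissible} if every $v_i$ has an in-neighbor of its own color.
Such extensions exist, since $v_1,v_2,\ldots$ can in turn copy the color of an
in-neighbor. A \emph{demand} is a set $\sigma$ of at most $|T|$ pairs
$(v,a)\in V(D)\times\bits$. It is \emph{satisfiable} if some admissible extension
$f$ has $f(v)=a$ for all $(v,a)\in\sigma$. Its \emph{rank} is the largest $i$
such that $v_i$ occurs in $\sigma$, or zero if there is no such $i$.

A demand of rank zero is satisfiable exactly when it agrees with $g$. Let
$\sigma$ have rank $i\ge1$. If it asks for both colors at $v_i$, it is not
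satisfiable. Otherwise, let $(v_i,a)$ be its pair at $v_i$. Then $\sigma$ is
satisfiable if and only if one of the demands of smaller rank
\begin{equation}\label{eq:recurrence}
 \bigl(\sigma\setminus\{(v_i,a)\}\bigr)\cup\{(u,a)\},
 \qquad u\text{ an in-neighbor of }v_i,
\end{equation}
is satisfiable. The forward implication follows from admissibility. For the
converse, take an admissible extension satisfying one of these demands, recolor
$v_i$ with $a$, and let $v_{i+1},v_{i+2},\ldots$ in turn copy an in-neighbor. The
result is admissible and satisfies $\sigma$.

There are at most $(2n+1)^{|T|}$ demands, and we decide them all, with witnesses,
in order of rank. Finally, $g$ has a supported extension exactly when one can
choose an in-neighbor $u_x$ of each $x\in T$ so that the \emph{initial demand}
$\{(u_x,g(x)):x\in T\}$ is satisfiable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
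If the edges at some vertex contain no conflict, they form a CF-cut. Otherwise,
choose a conflict $\{xv,yv\}$ at every vertex $v$, and form a digraph $D$ on
$V(G)$ with the corresponding arcs $x\to v$ and $y\to v$. As $G$ is simple, the
$n$ chosen conflicts are distinct. Since $2q\le m\le2n$, there are no others.
Thus the feasible colorings of $G$ are exactly the supported colorings of $D$.

Search all sets of at most $t(2)$ vertices for an FVS $T$ of $D$. If there is
one, apply Lemma~\ref{lem:demands} to every nonconstant $g:T\to\bits$. By
Observation~\ref{obs:supported}(ii), this finds a nonconstant supported coloring
whenever one exists. If there is no such $T$, then $D$ has two disjoint cycles by
Theorem~\ref{thm:packing}, and the answer is yes.

To produce the cut in the latter case, delete vertices one at a time until the
minimum size of an FVS is exactly $t(2)+1$. Then repeatedly delete vertices
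without in-neighbors, which destroys no cycle. The remaining digraph has two
disjoint cycles by Theorem~\ref{thm:packing}, and it has an FVS of constant size.
Find a nonconstant supported coloring of it as above, and extend this coloring
to $D$ by Observation~\ref{obs:supported}(i).
\end{proof}

\section{Packing directed cycles}\label{sec:packing}

We now prove Theorem~\ref{thm:packing}. Throughout this section, $T$ is an FVS of
a digraph $D$ and $c$ is a positive integer.

\begin{definition}[Linkages and webs]
A \emph{linkage from $A$ to $B$} is a family of disjoint paths, none with an
internal vertex in $T$, whose set of first vertices is $A$ and whose set of last
vertices is $B$. For disjoint sets $A,B\subseteq V(D)$, write $A\Rightarrow B$ if
there is a linkage from $A'$ to $B'$ for all $A'\subseteq A$ and $B'\subseteq B$
with $|A'|=|B'|\ge c$. Two linkages \emph{form a web of order $p$} if one can
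choose $p$ paths from each so that every chosen path of the first meets every
chosen path of the second outside $T$.
\end{definition}

The relation $\Rightarrow$ is inherited by subsets. The theorem will follow from
the next statement, once we know that a minimum FVS satisfies its hypothesis.

\begin{proposition}\label{prop:linked}
There is a computable function $M$ such that, if $|T|\ge M(k,c)$ and
$A\Rightarrow B$ for all disjoint $A,B\subseteq T$, then $D$ has $k$ disjoint
cycles.
\end{proposition}

\subsection{Two sources of linkages}

\begin{lemma}\label{lem:minimum}
Let $k\ge2$, assume that Theorem~\ref{thm:packing} holds for $k-1$, and let
$c=2t(k-1)+1$. Suppose that $A,B\subseteq T$ are disjoint $s$-sets with $s\ge c$
and that there is no linkage from $A$ to $B$. Then $D$ has $k$ disjoint cycles or
an FVS smaller than $T$.
\end{lemma}
\begin{proof}
Put $Z=T\setminus(A\cup B)$. Any $s$ disjoint paths from $A$ to $B$ in $D-Z$
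would form a linkage. By Menger's theorem, some set $W$ with $|W|<s$ therefore
meets all paths from $A$ to $B$ in $D-Z$. In $D-Z-W$, let $D_A$ be induced by the
vertices reachable from $A\setminus W$, and let $D_B$ be induced by the other
vertices. Every cycle of $D-Z-W$ lies in $D_A$ or in $D_B$. Moreover, $T$ meets
$D_A$ only in $A$ and meets $D_B$ only in $B$.

If $D_A$ is acyclic, then $Z\cup W\cup B$ is an FVS smaller than $T$. If $D_B$ is
acyclic, so is $Z\cup W\cup A$. Assume that both contain a cycle. If either has
$k-1$ disjoint cycles, then $D$ has $k$. Otherwise each has an FVS of size at
most $t(k-1)$. Together with $Z\cup W$, these give an FVS of $D$ of size less
than $|T|-s+2t(k-1)<|T|$.
\end{proof}

\begin{observation}\label{obs:web}
Suppose that every path of a linkage $\calP$ meets every path of a linkage
$\calQ$ outside $T$. Let $A$ be the set of first vertices of $\calP$ and $B$ the
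set of last vertices of $\calQ$. If $A\cap B=\emptyset$, then $A\Rightarrow B$.
\end{observation}
\begin{proof}
Let $A'\subseteq A$ and $B'\subseteq B$ be $s$-sets, and delete
$T\setminus(A'\cup B')$ from $D$. Any set of fewer than $s$ vertices avoids a
path of $\calP$ starting in $A'$ and a path of $\calQ$ ending in $B'$. Following
the first path to a common vertex outside $T$, and then the second, leads from
$A'$ to $B'$. Menger's theorem gives $s$ disjoint paths from $A'$ to $B'$. Each
remaining vertex of $T$ is an end of one of them, so they form a linkage.
\end{proof}

\subsection{Closing up linkages}

\begin{lemma}\label{lem:closing}
For all $k,c,p\ge1$ there is a computable $N=N(k,c,p)\ge\max\{c,2\}$ with the
following property. Let $A,X,B$ be $N$-sets such that $A,B\subseteq T$, the set
$X$ is disjoint from $A\cup B$, and
\[
 A\Rightarrow X\Rightarrow B.
\]
Let $\calU$ be a linkage from $B$ to $A$, where either $A\cap B=\emptyset$, or
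$A=B$ and $\calU$ consists of one-vertex paths. Then at least one of the
following holds.
\begin{enumerate}[(i)]
\item $D$ has $k$ disjoint cycles.
\item There are linkages $\calP$ from a subset of $A$ to a subset of $X$, and
$\calS$ from a subset of $X$ to a subset of $B$, such that two of
$\calP,\calS,\calU$ form a web of order $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h$ be given by Ramsey's theorem for $37$ colors and $\ell=\max\{k,2p\}$. Put
$r=2h$ and $s=\max\{c,r^2\}$. Let $N$ be given by the product form for $s$-sets,
$(s!)^2$ colors, and $\ell=(r+1)s$.

\paragraph*{Monotone linkages.}
Order $A$ and $X$ arbitrarily, and order $B$ so that $\calU$ preserves the order.
For $A'\subseteq A$, let $B(A')$ be the subset of $B$ that $\calU$ joins to $A'$.
For each pair of $s$-sets $A'\subseteq A$ and $X'\subseteq X$, fix a linkage from
$A'$ to $X'$ and a linkage from $X'$ to $B(A')$. If the elements of each set are
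numbered in order, these linkages define permutations $\alpha$ and $\beta$ of
$\{1,\ldots,s\}$. Color $(A',X')$ with $(\alpha,\beta)$, and take sets $A_1,X_1$
of size $(r+1)s$ within which the color is constant.

Let $A_0$ and $X_0$ consist of the elements in positions $s,2s,\ldots,rs$ of
$A_1$ and $X_1$, respectively. The gaps are long enough that, for every $r$-set
$I\subseteq\{1,\ldots,s\}$, we can enlarge $A_0$ to an $s$-subset of $A_1$ in
which $A_0$ occupies the positions $I$. The same holds for $X_0$. By the
Erd\H os--Szekeres theorem, $\alpha$ is monotone on some $r$-set $I$. Enlarge
$A_0$ according to $I$ and $X_0$ according to $\alpha(I)$. The linkage fixed for
the resulting pair contains a linkage $\calP$ from $A_0$ to $X_0$ that preserves
or reverses the order. In the same way, $\beta$ gives a linkage $\calS$ from
$X_0$ to $B(A_0)$ that preserves or reverses the order.

\paragraph*{Closed walks.}
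Following $\calP$, $\calS$, and $\calU$ in turn permutes $A_0$, and this
permutation is the identity or the reversal. It thus has at least $h$ orbits,
each of size at most two. They give closed walks $Z_1,\ldots,Z_h$ of positive
length, each made of at most two paths from each linkage, with no path used
twice. A vertex of $T$ can lie on these paths only as an end, and the paths with
a given end are consecutive on one walk. Hence different walks share no vertex
of $T$.

Give the paths of each walk distinct labels from
$\{\calP,\calS,\calU\}\times\{1,2\}$, the first entry naming the linkage. Color a
pair $i<j$ \emph{blank} if $Z_i$ and $Z_j$ are disjoint. Otherwise, color it with
the labels of a path of $Z_i$ and a path of $Z_j$ that meet. This uses at most
$37$ colors, so some $\max\{k,2p\}$ indices are monochromatic.

If their color is blank, a cycle from each of these walks gives (i). Otherwise,
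the two labels name different linkages, since the paths within a linkage are
disjoint. Among the monochromatic walks, take the paths with the first label in
the first $p$ walks and the paths with the second label in the last $p$ walks.
These give the web in (ii).
\end{proof}

\subsection{Cutting at a single time}

\begin{proof}[Proof of Proposition~\ref{prop:linked}]
Put $p_1=N(k,c,2)$ and $p_2=N(k,c,p_1)$. Let $p_3$ be given by the product form
of Ramsey's theorem for $2$-sets, $24$ colors, and $\ell=2p_2$. Set
$M(k,c)=2N(k,c,p_3)$. Suppose that $D$ has no $k$ disjoint cycles, so that every
application of Lemma~\ref{lem:closing} gives a web.

Assign the \emph{times} $2,4,6,\ldots$ to the vertices of $D-T$ in a topological
order. Subdivide each arc of $D-T$ from time $i$ to time $j$ by new vertices with
times $i+1,\ldots,j-1$. This affects neither the hypothesis nor the conclusion.
Time now increases by one along every arc of $D-T$, and we have the following
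fact.
\begin{quote}
$(*)$\quad If all vertices of a set $X\subseteq V(D)\setminus T$ have the same
time, then a linkage from a subset of $T$ into $X$ and a linkage from a subset of
$X$ into $T$ form no web of order two.
\end{quote}
Indeed, outside $T$, a path of the first linkage is no later than $X$ and a path
of the second is no earlier. They can meet there only at the last vertex of the
first path, and this vertex lies on at most one path of the second linkage.

\paragraph*{Step 1: A web.}
Take disjoint $N(k,c,p_3)$-sets $T_1,T_2\subseteq T$ and apply
Lemma~\ref{lem:closing} to $T_1\Rightarrow T_2\Rightarrow T_1$. The one-vertex
paths lie in $T$ and belong to no web. We therefore obtain linkages
$\{R_1,\ldots,R_{p_3}\}$ and $\{Q_1,\ldots,Q_{p_3}\}$, each joining two disjoint
subsets of $T$, such that every $R_i$ meets every $Q_j$ outside $T$.

Two of these paths that share a subdivision vertex share the whole subdivided
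arc. So we can choose an original vertex outside $T$ common to $R_i$ and $Q_j$;
let $\theta(i,j)$ be its time. Different pairs give different vertices, so the
$\theta(i,j)$ are distinct even numbers.

\paragraph*{Step 2: A well-linked set at one time.}
For $i<i'$ and $j<j'$, color $(\{i,i'\},\{j,j'\})$ with the relative order of
$\theta(i,j)$, $\theta(i,j')$, $\theta(i',j)$, and $\theta(i',j')$. Keep $2p_2$
paths of each linkage on which this color is constant, and renumber them in
order. Since $2p_2\ge3$, some index serves both as $i$ and as $i'$. Thus $\theta$
is monotone in its second argument, in the same direction for every value of the
first, and the same holds with the arguments exchanged. After reversing
numberings if necessary, $\theta$ increases in both arguments. After exchanging
the two linkages if necessary, we also have $\theta(i,j')<\theta(i',j)$ whenever
$i<i'$ and $j<j'$. Consequently,
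\[
 \theta(i,j)<\theta(i',j')\qquad\text{for all }i<i'\text{ and all }j,j'.
\]
Call $R_i$ \emph{early} if $i\le p_2$ and \emph{late} otherwise. Choose an odd
time $\theta_0$ after all chosen meetings on early paths and before all those on
late paths. Each $Q_j$ has a vertex $x_j$ of time $\theta_0$. Let
$X=\{x_1,\ldots,x_{p_2}\}$, let $A$ be the set of first vertices of the early
paths, and let $B$ be the set of last vertices of the late paths. Then $A$ and
$B$ are disjoint $p_2$-subsets of $T$. Every early path meets every $Q_j$ before
$x_j$, and every late path meets every $Q_j$ after $x_j$. Applying
Observation~\ref{obs:web} to the two parts of $Q_1,\ldots,Q_{p_2}$ gives
\[
 A\Rightarrow X\Rightarrow B.
\]

\paragraph*{Step 3: Making the two ends equal.}
By hypothesis there is a linkage $\calU$ from $B$ to $A$. Lemma~\ref{lem:closing}
gives $\calP$, $\calS$, and a web of order $p_1\ge2$. By $(*)$, one of the two
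linkages of this web is $\calU$.

If the other is $\calP$, let $C\subseteq B$ consist of the first vertices of the
chosen paths of $\calU$, and let $Y\subseteq X$ consist of the last vertices of
the chosen paths of $\calP$. Then $C\Rightarrow Y$ by Observation~\ref{obs:web},
while $Y\Rightarrow C$ is inherited from $X\Rightarrow B$.

If the other is $\calS$, let $Y\subseteq X$ consist of the first vertices of the
chosen paths of $\calS$, and let $C\subseteq A$ consist of the last vertices of
the chosen paths of $\calU$. Then $Y\Rightarrow C$ by Observation~\ref{obs:web},
while $C\Rightarrow Y$ is inherited from $A\Rightarrow X$.

In both cases we have $p_1$-sets $C\subseteq T$ and $Y\subseteq X$ with
\[
 C\Rightarrow Y\Rightarrow C.
\]

\paragraph*{Step 4: The contradiction.}
Apply Lemma~\ref{lem:closing} to this chain with $p=2$. The one-vertex paths
belong to no web, so the web is formed by a linkage into $Y$ and a linkage out of
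$Y$. This contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Put $t(1)=0$. For $k\ge2$, put $c=2t(k-1)+1$ and $t(k)=M(k,c)$, and argue by
induction. Suppose that $D$ has no $k$ disjoint cycles, and let $T$ be a minimum
FVS. Lemma~\ref{lem:minimum} shows that $A\Rightarrow B$ for all disjoint
$A,B\subseteq T$. Hence $|T|<t(k)$ by Proposition~\ref{prop:linked}.
\end{proof}

This completes the proof of Theorem~\ref{thm:density}.

\section{Surplus algorithms}\label{sec:surplus}

Two parameters are used in~\cite{KK} to go beyond Theorem~\ref{thm:density}: the
\emph{conflict surplus} $\eta=\max\{0,q-n\}$ and the \emph{degree-four surplus}
$s_4(G)=\sum_v\max\{0,d_G(v)-4\}$. Our tools handle both. Below, $F$ denotes an
unspecified computable function.

\begin{theorem}[Kalyanasundaram--Kumar~\cite{KK}]\label{thm:surplus}
One can find a CF-cut, or determine that there is none,
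\begin{enumerate}[(i)]
\item in time $n^{F(\eta)}$ for arbitrary conflicts;
\item in time $F(s_4(G))\,n^{O(1)}$ for matching conflicts.
\end{enumerate}
\end{theorem}

We first note that Section~\ref{sec:packing} is algorithmic. An alternative of
the following kind is derived in~\cite{KK} from~\cite{RRST,GG,Chen}.

\begin{lemma}\label{lem:constructive}
Given a digraph $D$ and $k\ge1$, one can find $k$ disjoint cycles or an FVS of
size at most $t(k)$ in time $F(k)\,n^{O(1)}$.
\end{lemma}
\begin{proof}
Suppose first that some FVS $T$ is supplied. For $k=1$, test whether $D$ is
acyclic. For $k\ge2$ and $|T|>t(k)$, test every pair of disjoint subsets of $T$
of equal size at least $c=2t(k-1)+1$ for a linkage.

If all the linkages exist, carry out the proof of Proposition~\ref{prop:linked}.
One of its three calls to Lemma~\ref{lem:closing} returns $k$ disjoint cycles.
The number of linkages to be computed is bounded in terms of $k$, and so is the
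size of each exhaustive search for a monochromatic set.

If some pair $A,B$ has no linkage, carry out the proof of
Lemma~\ref{lem:minimum}, making recursive calls with $k-1$ on $D_A$ and $D_B$.
These digraphs come with the feedback vertex sets $A\setminus W$ and
$B\setminus W$. We obtain $k$ disjoint cycles or a smaller FVS, and in the second
case we repeat. The size of the recursion tree depends only on $k$ and $|T|$, so
the total time is $F(k,|T|)\,n^{O(1)}$.

To supply $T$, use iterative compression~\cite{RSV}. Insert the vertices of $D$
one at a time, add each new vertex to the current FVS, and run the procedure
above. It is always started with $|T|\le t(k)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surplus}]
Test the single-vertex cuts and form $D$ as in the proof of
Theorem~\ref{thm:density}. Exactly $\eta$ conflicts are not chosen; call them
\emph{extra}. A coloring is feasible if and only if it is supported in $D$ and
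satisfies the extra conflicts. Apply Lemma~\ref{lem:constructive} with
$k=\eta+2$.

Suppose that it returns cycles. Pick one entering arc at every vertex, using the
cycle arc wherever there is one. Walking backwards along picked arcs leads from
each vertex to a unique cycle, and the two ends of a picked arc lead to the same
cycle. The corresponding edges therefore form a spanning subgraph of $G$ with at
least $\eta+2$ components. Add one edge from each extra conflict. The subgraph is
still disconnected and now contains an edge of every conflict, so the edges
outside it form a CF-cut.

Otherwise, add the ends of all edges in extra conflicts to the returned FVS. This
gives an FVS $T$ with $|T|\le t(\eta+2)+4\eta$. Apply Lemma~\ref{lem:demands} to
every nonconstant $g:T\to\bits$ that satisfies the extra conflicts. By
Observation~\ref{obs:supported}(ii), this proves (i).

For (ii), we have $4\eta=4q-4n\le2m-4n\le s_4(G)$, so $|T|$ is bounded in terms
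of $s_4(G)$. Evaluate the recurrence~\eqref{eq:recurrence} only on demands
reachable from the at most $2^{|T|}$ initial ones, storing each answer. We count
these demands with a degree-balance argument, as in~\cite{GJSW,KK}. Let
$V_i=T\cup\{v_1,\ldots,v_i\}$. Every arc entering $V_i$ ends in $T$, so there are
at most $2|T|$ such arcs. The chosen conflicts share no edge, so at each vertex
$v$ the outdegree exceeds the indegree by at most $d_G(v)-4$. Hence at most
$2|T|+s_4(G)$ arcs leave $V_i$.

Consider a vertex of a reachable demand of rank $i$. Either it occurs in an
initial demand, and is one of the at most $2|T|$ in-neighbors of $T$, or it was
introduced as an in-neighbor of some $v_j$ with $j>i$, and is the tail of an arc
leaving $V_i$. So at most $4^{4|T|+s_4(G)}$ demands of each rank are reachable,
which proves (ii).
\end{proof}

\section{Conclusions and open questions}\label{sec:conclusion}

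The tractability of conflict-free cuts at degree four does not depend on the
structure of intercyclic digraphs. A bounded feedback vertex set is enough, and
the topological order that such a set leaves behind is also what proves the
bound. We close with two questions.
\begin{enumerate}
\item Can the argument of Section~\ref{sec:packing} be specialized to $k=2$ so as
to give a small value of $t(2)$, ideally McCuaig's value three?
\item Can the Ramsey arguments be replaced by counting, to give a short proof of
a polynomial bound on $t(k)$?
\end{enumerate}

\end{document}
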